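\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Finiteness of cohomology of $(\varphi,\Gamma)$-modules]{An elementary proof of finiteness of cohomology for $(\varphi,\Gamma)$-modules over pseudorigid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bellovin's theorem that the cohomology of a projective $(\varphi,\Gamma)$-module over a pseudoaffinoid algebra is a perfect complex in degrees $[0,2]$. Using three geometric series, we show that on a fixed half-open annulus the identity of the Fontaine--Herr--Liu complex is homotopic to a map of finite rank. The argument needs no Cartan--Serre lemma, no flatness, and no noetherian hypothesis, and it applies over every complete Tate ring in which $p$ is topologically nilpotent.
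\end{abstract}

\maketitle

\section{Introduction}

Families of $(\varphi,\Gamma)$-modules over pseudorigid spaces were introduced by Bellovin~\cite{bel-galois} as a tool for studying Galois representations on extended eigenvarieties, where $p$ need not be invertible on the base. The results of~\cite{bel-coh} on Euler characteristics, duality, and triangulations all rest on its main theorem, which says that the Fontaine--Herr--Liu complex $C_{\varphi,\Gamma}^\bullet(D)$ of such a family is perfect. This note gives an elementary proof of that theorem, under weaker hypotheses on the coefficients:

\begin{thm}\label{thm: main}
Let $K/\Q_p$ be a finite extension, and let $R$ be a complete Tate ring in which $p$ is topologically nilpotent, for example a pseudoaffinoid algebra. For every projective $(\varphi,\Gamma_K)$-module $D$ over $R$, the complex $C_{\varphi,\Gamma}^\bullet(D)$ lies in $\mathbf{D}_{\mathrm{perf}}^{[0,2]}(R)$; that is, it is quasi-isomorphic to a complex of finite projective $R$-modules in degrees $0$, $1$, and $2$.
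\end{thm}

Over a $p$-adic field, finiteness is due to Liu~\cite{liu}, following Herr's work on the \'etale case~\cite{herr}. Over $\Q_p$-affinoid algebras it is due to Kedlaya--Pottharst--Xiao~\cite{kpx}, who deduce it from finiteness of Iwasawa cohomology; Jain~\cite{jain} has recently carried out that strategy over pseudoaffinoid algebras. Mikami~\cite{mikami1,mikami2} treats more general $\Q_p$-algebras, including Banach algebras, by means of condensed mathematics.

The shortest proof we know of is that of Kedlaya--Liu~\cite[\S 3]{kl}, which is the one adapted in~\cite[\S 3]{bel-coh}. There it has four ingredients:
\begin{enumerate}
\item[(a)] the invertibility of $\gamma-1$ on the kernel of $\psi$;
\item[(b)] a passage to closed annuli, by gluing $\varphi$-modules and comparing their Ext groups;
\item[(c)] the Cartan--Serre lemma~\cite[Lemma 1.10]{kl}, which rests on the open mapping theorem and a refinement of Schwartz's lemma, and which gives finite cohomology groups when $R$ is noetherian;
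\item[(d)] flatness of the period rings over $R$, to pass from finiteness to perfectness.
\end{enumerate}
We keep (a), and include its proof. We replace the other three by two geometric series (Propositions~\ref{prop: phi} and~\ref{prop: psi}) and two short lemmas of linear algebra, which are proved in the appendix.

The idea is to stay on one half-open annulus, and to use that both $\varphi$ and $\psi$ are homotopic to the identity. Since $\varphi$ contracts high powers of the variable, $\varphi-1$ is invertible modulo maps which factor through a Banach module. Hence the identity of the complex is homotopic to such a map $k$, and so also to $\psi k$. Since $\psi$ improves convergence, $1-\psi k$ is invertible modulo maps of finite rank. Hence the identity is homotopic to a map of finite rank, and this forces the complex to be perfect.

Several of the devices used here are old. Statement (a) goes back to Cherbonnier--Colmez~\cite{cc}, and our proof of it is the standard one, as in~\cite[\S 3]{kpx} and~\cite[\S 3]{bel-coh}. The homotopy between $\varphi$ and $1$ is also used in~\cite[\S 3]{bel-coh}. Treating the high powers of the variable with $\varphi$ and the polar part with $\psi$ is familiar from the rank-$1$ calculations of Colmez~\cite{colmez} and Chenevier~\cite{chenevier}, and from the study of $D/(\psi-1)$ in~\cite[Proposition 3.3.2]{kpx}. The estimate in Proposition~\ref{prop: psi} is the one which makes restriction maps completely continuous in~\cite{kl}. Contracting a complex modulo an ideal of operators is the point of view of Fredholm complexes~\cite{segal}. What we add is the way these are combined, which produces a homotopy at each step rather than a statement about cohomology groups.

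\begin{remark}
In~\cite{bel-coh} the prime $p$ is odd, and the complex is formed using an element $\gamma$ which topologically generates $\Gamma_K$ modulo a torsion subgroup $\Delta_K$. We allow any $p$ and any $\gamma\in\Gamma_K$ of infinite order. For odd $p$, the variant of the complex in which one takes $\Delta_K$-invariants is a direct summand of ours, so it also lies in $\mathbf{D}_{\mathrm{perf}}^{[0,2]}(R)$.
\end{remark}

\section{Background}

\subsection{Rings of \texorpdfstring{$p$}{p}-adic Hodge theory}

Let $K_\infty\coloneqq K(\mu_{p^\infty})$ and $\Gamma_K\coloneqq\operatorname{Gal}(K_\infty/K)$, and let $\chi\colon\Gamma_K\hookrightarrow\Z_p^\times$ be the cyclotomic character. Write $F'$ for the largest unramified extension of $\Q_p$ in $K_\infty$. As usual, $\pi=[\varepsilon]-1$, and $\pi_K$ is a lift to Fontaine's ring $\mathbf{A}_K$ of a uniformizer $\overline\pi_K$ of the field of norms. Let $v>0$ be the valuation of $\overline\pi_K$ in $\mathbf{C}_p^\flat$.

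Let $R\neq 0$ be as in Theorem~\ref{thm: main}, with ring of definition $R_0$ and pseudouniformizer $u\in R_0$, and choose $m\geq 1$ with $p^m\in uR_0$. We give the finite free $R$-algebra $R'\coloneqq R\otimes_{\Z_p}\cO_{F'}$ the submultiplicative norm
\[ \abs{x}\coloneqq\inf\left\{p^{-mn} : x\in u^n(R_0\otimes_{\Z_p}\cO_{F'})\right\}. \]
Rescaling by powers of $u$ shows that continuous linear maps of Banach $R$-modules are bounded. For the same reason, a continuous linear map from the inverse limit of a sequence of Banach $R$-modules to a Banach $R$-module is bounded for the norm of a single term of the sequence.

Put $q\coloneqq\abs{u}^v<1$. For $s>0$ and a series $f=\sum_{i\in\Z}f_i\pi_K^i$ with $f_i\in R'$, set $\abs{f}_s\coloneqq\sup_i\abs{f_i}q^{is}$. For $I=[a,b]$ with $0<a\leq b$, let $\Lambda_I$ be the Banach algebra of series such that $\abs{f_i}q^{is}\to0$ as $\abs{i}\to\infty$ for $s=a,b$, with norm $\norm{f}_I\coloneqq\max(\abs{f}_a,\abs{f}_b)$. When $R$ is pseudoaffinoid and $1/av$ and $1/bv$ are integers, this is the ring $\Lambda_{R,[a,b],K}$ of~\cite[\S 2.1]{bel-coh}. Indeed, both are universal among complete Tate $R'$-algebras with a unit $\pi_K$ for which $u\pi_K^{-1/bv}$ and $u^{-1}\pi_K^{1/av}$ are power-bounded.

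Write $f_{\geq N}$ and $f_{<N}$ for the sums of the terms of $f$ of degree $\geq N$ and $<N$. Comparing term by term, we see that for $s\leq t$,
\begin{equation}\label{eqn: truncation}
\abs{f_{\geq N}}_t\leq q^{N(t-s)}\abs{f}_s\qquad\text{and}\qquad\abs{f_{<N}}_s\leq q^{-N(t-s)}\abs{f}_t .
\end{equation}

Fix a sufficiently small $b_0>0$ with $1/b_0v\in\Z$. \emph{From now on, all non-zero endpoints of intervals have the form $b_0/p^n$ with $n\geq0$.} For closed intervals $I$, there are continuous $R$-algebra homomorphisms $\varphi\colon\Lambda_I\to\Lambda_{I/p}$ and a continuous $R$-linear action of $\Gamma_K$ on $\Lambda_I$. They commute with each other and with restriction, and they have the following properties:
\begin{enumerate}
\item[(R1)] An open subgroup of $\Gamma_K$ acts trivially on $R'$.
\item[(R2)] The element $\pi$ is a topologically nilpotent unit of $\Lambda_I$, and we have $\varphi([\varepsilon])=[\varepsilon]^p$ and $g([\varepsilon])=[\varepsilon]^{\chi(g)}$ for $g\in\Gamma_K$.
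\item[(R3)] The map $\Lambda_I^{\oplus p}\to\Lambda_{I/p}$, $(x_j)\mapsto\sum_{j=0}^{p-1}[\varepsilon]^j\varphi(x_j)$, is a homeomorphism.
\end{enumerate}
For $R=\Q_p$ these are the basic properties of the Robba ring of $K$ (see~\cite{berger} and~\cite[\S 2.2]{kpx}), and the general case follows by extending scalars. In detail, $\mathbf{A}_K$ contains $\pi^{\pm1}$, and it is stable under $\varphi$, under $\Gamma_K$, and under the components of the inverse of the map in (R3). Its elements are series with coefficients in $\cO_{F'}$, and viewing such a series over $R'$ increases its norm at any given radius by a factor of at most $p^m$. Since $\norm{f}_I=\sup_i\abs{f_i}\norm{\pi_K^i}_I$, all of these operators extend to bounded $R$-linear operators, and identities between them may be checked on monomials. For pseudoaffinoid $R$ this recovers the operators of~\cite{bel-galois}.

\subsection{\texorpdfstring{$(\varphi,\Gamma)$}{(phi,Gamma)}-modules and cohomology}

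\begin{definition}
A \emph{projective $(\varphi,\Gamma_K)$-module over $R$} is given, for some $b_0$ as above, by the following data:
\begin{enumerate}
\item finite projective $\Lambda_I$-modules $D_I$ for the closed intervals $I\subset(0,b_0]$, with transitive identifications $\Lambda_I\otimes_{\Lambda_J}D_J=D_I$ for $I\subset J$;
\item semilinear maps $\varphi\colon D_I\to D_{I/p}$ inducing isomorphisms $\varphi^\ast D_I\xrightarrow{\sim}D_{I/p}$, and continuous semilinear actions of $\Gamma_K$ on the $D_I$, commuting with each other and with restriction.
\end{enumerate}
We set $D_{(0,b]}\coloneqq\varprojlim_{a\to0}D_{[a,b]}$ and $D\coloneqq\varinjlim_{b\to0}D_{(0,b]}$.
\end{definition}

These are the projective objects of~\cite[\S 2.2]{bel-coh}, viewed as vector bundles on a half-open annulus. In particular, a finite projective module over $\Lambda_{(0,b_0]}$ with such operators gives an example, and then $D$ is its base change to the Robba ring $\Lambda_{R,\mathrm{rig},K}=\varinjlim_b\Lambda_{(0,b]}$.

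We give $D_I$ a norm $\norm{\cdot}_I$ by writing it as a summand of a finite free module, and we give $D_{(0,b]}$ the inverse limit topology. Maps between the $D_I$ which are semilinear over continuous ring homomorphisms are automatically continuous. Restriction maps are injective, and for $a\leq c\leq b$ we have a topological identification
\begin{equation}\label{eqn: glue}
D_{[a,b]}=D_{[a,c]}\times_{D_{[c,c]}}D_{[c,b]},
\end{equation}
because both statements are clear for Laurent series and pass to summands of free modules. Similarly, (R3) and the isomorphism $\varphi^\ast D_I\cong D_{I/p}$ give a homeomorphism
\begin{equation}\label{eqn: decomposition}
D_I^{\oplus p}\xrightarrow{\sim}D_{I/p},\qquad(x_j)\mapsto\sum_{j=0}^{p-1}[\varepsilon]^j\varphi(x_j).
\end{equation}
Extracting $x_0$ defines a continuous left inverse $\psi\colon D_{I/p}\to D_I$ of $\varphi$, which commutes with restriction and, by (R2), with $\Gamma_K$.

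Fix $\gamma\in\Gamma_K$ of infinite order. For $b\leq b_0/p$ we have two complexes in degrees $0$, $1$, and $2$, in which restriction maps are left implicit:
\begin{align*}
C_\varphi^\bullet(b)&\colon\quad D_{(0,b]}\xrightarrow{(\varphi-1,\gamma-1)}D_{(0,b/p]}\oplus D_{(0,b]}\xrightarrow{(\gamma-1)\oplus(1-\varphi)}D_{(0,b/p]},\\
C_\psi^\bullet(b)&\colon\quad D_{(0,b]}\xrightarrow{(\psi-1,\gamma-1)}D_{(0,b]}\oplus D_{(0,b]}\xrightarrow{(\gamma-1)\oplus(1-\psi)}D_{(0,b]}.
\end{align*}
Their direct limits as $b\to0$ are the Fontaine--Herr--Liu complex $C_{\varphi,\Gamma}^\bullet(D)$ and its variant $C_{\psi,\Gamma}^\bullet(D)$. The maps $1$, $-\psi\oplus1$, and $-\psi$ define a morphism $\Psi\colon C_\varphi^\bullet(b)\to C_\psi^\bullet(b)$. Moreover, the morphisms
\begin{equation}\label{eqn: null}
\varphi-1\colon C_\varphi^\bullet(b)\to C_\varphi^\bullet(b/p)\qquad\text{and}\qquad\psi-1\colon C_\psi^\bullet(b)\to C_\psi^\bullet(b)
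\end{equation}
are null-homotopic. In both cases a homotopy is given by $(x,y)\mapsto x$ in degree $1$ and $z\mapsto(0,-z)$ in degree $2$.

\section{Finiteness of cohomology}

Fix a projective $(\varphi,\Gamma_K)$-module $D$ over $R$. We first reduce to the single complex $C_\psi^\bullet(b)$. We then show that its identity is homotopic to a map of finite rank, in two steps which correspond to the two classes of maps defined below. Maps and homotopies between topological $R$-modules are always continuous and $R$-linear.

\begin{definition}\label{def: ideals}
Let $\cB$ (resp.\ $\cF$) be the class of maps of topological $R$-modules which factor through a Banach $R$-module (resp.\ through $R^{\oplus n}$ for some $n$). Each class is an ideal: it is stable under sums, and under composition with arbitrary maps on either side. Let $\cI$ be one of them. A map $f$ is \emph{invertible modulo $\cI$} if there is a map $g$ such that $fg-1$ and $gf-1$ lie in $\cI$. A complex is \emph{contractible modulo $\cI$} if its identity is homotopic to a morphism whose components lie in $\cI$.
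\end{definition}

Since $\cI$ is an ideal, the last property is invariant under homotopy equivalence.

We will need coordinates in which to truncate sections of $D$.

\begin{lemma}\label{lemma: coordinates}
For every closed interval $J$, there are $e_1,\ldots,e_r\in D_{(0,b_0]}$ and $\Lambda_J$-linear maps $\ell_1,\ldots,\ell_r\colon D_J\to\Lambda_J$ such that $x=\sum_\nu\ell_\nu(x)e_\nu$ for all $x\in D_J$.
\end{lemma}
\begin{proof}
By projectivity there are $e_\nu'\in D_J$ and linear forms $\ell_\nu'$ satisfying this identity. Laurent polynomials are dense in every $\Lambda_I$, so the restriction maps between the $D_I$ have dense image. The inverse limit of a sequence of Banach modules along maps with dense image has dense image in each term (the Mittag-Leffler theorem~\cite[II, \S 3.5]{bourbaki}), so $D_{(0,b_0]}$ is dense in $D_J$. If we choose $e_\nu\in D_{(0,b_0]}$ close enough to $e'_\nu$, the endomorphism $T\colon x\mapsto\sum_\nu\ell_\nu'(x)e_\nu$ of $D_J$ satisfies $\norm{T-1}<1$. We may then take $\ell_\nu\coloneqq\ell_\nu'T^{-1}$.
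\end{proof}

Given such coordinates on $J$, and $[a,b]\subset J$, we extend the $\ell_\nu$ linearly to $D_{[a,b]}$ and put
\[ x_{\geq N}\coloneqq\sum_\nu\ell_\nu(x)_{\geq N}\,e_\nu\qquad\text{and}\qquad x_{<N}\coloneqq\sum_\nu\ell_\nu(x)_{<N}\,e_\nu . \]
By~\eqref{eqn: truncation}, these formulas define continuous maps $D_{[a,b]}\to D_{[a,b_0]}$ and $D_{[a,b]}\to D_{(0,b]}$, respectively. On $[a,b]$ we have $x=x_{\geq N}+x_{<N}$.

The next lemma is the only place where the continuity of the action of $\Gamma_K$ is used.

\begin{lemma}\label{lemma: gamma}
For all sufficiently small $b$, the endomorphism $\gamma-1$ of $D_{(0,b]}^{\psi=0}$ is a homeomorphism.
\end{lemma}
\begin{proof}
Let $J$ be either $[b_0/p,b_0]$ or $[b_0/p,b_0/p]$. It is enough to prove that $\gamma-1$ is a homeomorphism of $D_{J/p^n}^{\psi=0}$ for all large $n$. Indeed, the inverses on adjacent annuli then agree on their common circle, so they glue by~\eqref{eqn: glue}.

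We first check that the operator norm of $g-1$ on $D_J$ tends to $0$ as $g\to1$ in $\Gamma_K$. Write $g(\pi_K)=\pi_K(1+w_g)$, so that $w_g\to0$ in $\Lambda_J$. Once $\norm{w_g}_J<1$, we have $\norm{(1+w_g)^i-1}_J\leq\norm{w_g}_J$ for all $i\in\Z$. By (R1), it follows that $\norm{gf-f}_J\leq\norm{w_g}_J\norm{f}_J$ for $f\in\Lambda_J$ and $g$ near $1$. The claim now follows from the formula
\[ gx-x=\sum_\nu\bigl((g-1)\ell_\nu(x)\bigr)\,ge_\nu+\sum_\nu\ell_\nu(x)\,(ge_\nu-e_\nu). \]

Iterating~\eqref{eqn: decomposition} gives a topological decomposition into copies of $D_J$,
\[ D_{J/p^n}^{\psi=0}=\bigoplus_{0<j<p^n,\ p\nmid j}[\varepsilon]^j\varphi^n(D_J). \]
Since $\gamma$ has infinite order, for each large $n$ some positive power $\gamma_n$ of $\gamma$ satisfies $\chi(\gamma_n)=1+c_np^n$ with $c_n\in\Z_p^\times$. Setting $z\coloneqq jc_n\in\Z_p^\times$, we compute
\[ (\gamma_n-1)\bigl([\varepsilon]^j\varphi^n(x)\bigr)=[\varepsilon]^j\varphi^n\bigl(([\varepsilon]^z-1)x+[\varepsilon]^z(\gamma_n-1)x\bigr). \]
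Now $[\varepsilon]^z-1\in\pi\Z_p[\![\pi]\!]^\times$, so by (R2) the elements $[\varepsilon]^z$ and $([\varepsilon]^z-1)^{-1}$ of $\Lambda_J$ are bounded independently of $z$. Since $\norm{\gamma_n-1}\to0$, for $n$ large a geometric series inverts $([\varepsilon]^z-1)+[\varepsilon]^z(\gamma_n-1)$ on $D_J$ for every $z\in\Z_p^\times$. Thus $\gamma_n-1$ is a homeomorphism of $D_{J/p^n}^{\psi=0}$. So is $\gamma-1$, which divides it in $\Z[\gamma]$.
\end{proof}

\begin{cor}\label{cor: reduction}
For all sufficiently small $b$, the morphism $\Psi\colon C_\varphi^\bullet(b)\to C_\psi^\bullet(b)$ is a homotopy equivalence of complexes of topological $R$-modules, and $C_\psi^\bullet(b)$ is quasi-isomorphic to $C_{\varphi,\Gamma}^\bullet(D)$.
\end{cor}
\begin{proof}
Since $\psi\varphi=1$, the morphism $\Psi$ is split surjective in each degree. Its kernel is $\gamma-1\colon D_{(0,b/p]}^{\psi=0}\to D_{(0,b/p]}^{\psi=0}$, placed in degrees $1$ and $2$, and this is contractible by Lemma~\ref{lemma: gamma}. Hence $\Psi$ is a homotopy equivalence. Letting $b\to0$, we find that $C_{\varphi,\Gamma}^\bullet(D)\to C_{\psi,\Gamma}^\bullet(D)$ is a quasi-isomorphism. Finally, each element of $D/D_{(0,b]}$ is killed by a power of $\psi$, so $\psi-1$ is bijective on this quotient. Therefore the inclusion $C_\psi^\bullet(b)\subset C_{\psi,\Gamma}^\bullet(D)$ has acyclic cokernel.
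\end{proof}

We now come to the two main steps.

\begin{prop}\label{prop: phi}
For $b\leq b_0$, the map $\varphi-1\colon D_{(0,b]}\to D_{(0,b/p]}$ is invertible modulo~$\cB$.
\end{prop}
\begin{proof}
Put $c\coloneqq b/p$, and choose coordinates on $[c,b]$ and an integer $N$. For $x\in D_{[a,c]}$, define $x_{\geq N}$ and $x_{<N}$ by first restricting $x$ to $[c,c]$. The sections $x-x_{<N}$ on $[a,c]$ and $x_{\geq N}$ on $[c,b]$ agree on $[c,c]$, so by~\eqref{eqn: glue} they define an element $Px\in D_{[a,b]}$, which depends continuously on $x$. Letting $a\to0$, we obtain $P\colon D_{(0,c]}\to D_{(0,b]}$. Both composites of $P$ with the restriction map $D_{(0,b]}\to D_{(0,c]}$ are given by $x\mapsto x-x_{<N}$, and $x\mapsto x_{<N}$ factors through the Banach module $D_{[c,c]}$ or $D_{[c,b]}$. Thus $P$ is inverse to restriction modulo $\cB$. Setting $S\coloneqq\varphi P$, we get $(1-\varphi)P\equiv1-S$ modulo $\cB$, so it suffices to choose $N$ such that $1-S$ is a homeomorphism of $D_{(0,c]}$.

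For every $a\leq c$, the operator $S$ maps $D_{[a,c]}$ continuously to $D_{[a/p,c]}$. The endomorphism which it induces on $D_{[c,c]}$ is
\[ D_{[c,c]}\xrightarrow{x\mapsto x_{\geq N}}D_{[b,b]}\xrightarrow{\ \varphi\ }D_{[c,c]}, \]
and by~\eqref{eqn: truncation} this has norm $O(q^{N(b-c)})$. Choose $N$ so that the norm is less than $1$. For fixed $l$ and $n\geq l$, the map $S^n\colon D_{(0,c]}\to D_{[c/p^l,c]}$ factors as
\[ D_{(0,c]}\to D_{[c,c]}\xrightarrow{S^{n-l}}D_{[c,c]}\xrightarrow{S^l}D_{[c/p^l,c]}. \]
Hence $\sum_{n\geq0}S^n$ converges to a continuous map $D_{(0,c]}\to D_{[c/p^l,c]}$ for every $l$. It therefore defines a continuous endomorphism of $D_{(0,c]}$, which is inverse to $1-S$.
\end{proof}

\begin{prop}\label{prop: psi}
Let $b\leq b_0/p$, and let $k\in\cB$ be an endomorphism of $D_{(0,b]}$. Then the endomorphism $1-\psi k$ of $D_{(0,b]}$ is invertible modulo $\cF$.
\end{prop}
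\begin{proof}
Factor $k$ as $D_{(0,b]}\xrightarrow{\alpha}B\xrightarrow{\beta}D_{(0,b]}$ with $B$ a Banach module, and choose $a\leq b$ such that $\alpha$ is bounded for $\norm{\cdot}_{[a,b]}$. Choose coordinates on $J\coloneqq[a/p,pb]$. For $N\geq 0$, write the restriction map $D_{(0,pb]}\to D_{(0,b]}$ as $F_N+E_N$, where $F_Ny\coloneqq y_{<N}-y_{<-N}$. Then $F_N\in\cF$, since it involves only finitely many coefficients of the $\ell_\nu(y)$ and $R'$ is finite free over $R$. On $[a,b]$ we have $E_Ny=y_{\geq N}+y_{<-N}$. Because $a/p<a$ and $b<pb$, the estimates~\eqref{eqn: truncation} give
\[ \norm{E_Ny}_{[a,b]}\leq\epsilon_N\norm{y}_J,\qquad\text{where }\epsilon_N\to0\text{ as }N\to\infty. \]

The map $\psi\beta\colon B\to D_{(0,pb]}$ is continuous, hence bounded for $\norm{\cdot}_J$. So if we put $\beta_N\coloneqq E_N\psi\beta\colon B\to D_{(0,b]}$, the endomorphism $\alpha\beta_N$ of $B$ has norm less than $1$ for large $N$. Then $1-\beta_N\alpha$ has the continuous inverse $1+\beta_N\bigl(\sum_{n\geq0}(\alpha\beta_N)^n\bigr)\alpha$. It differs from $1-\psi k$ by $F_N\psi k$, which lies in $\cF$.
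\end{proof}

The theorem now follows formally.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Choose $b$ as in Corollary~\ref{cor: reduction}. The morphism $\varphi-1$ of~\eqref{eqn: null} is null-homotopic, and its components are invertible modulo $\cB$ by Proposition~\ref{prop: phi} (applied to $b$ and $b/p$). By Lemma~\ref{lemma: contractible}, $C_\varphi^\bullet(b)$ is contractible modulo $\cB$. The same is then true of the homotopy equivalent complex $C_\psi^\bullet(b)$, so the identity of $C_\psi^\bullet(b)$ is homotopic to a morphism $k$ with components in $\cB$.

It follows that the endomorphism
\[ 1-\psi k=(1-\psi)+\psi(1-k) \]
of $C_\psi^\bullet(b)$ is null-homotopic. Its components are invertible modulo $\cF$ by Proposition~\ref{prop: psi} (applied to $D$ and $D\oplus D$). By Lemma~\ref{lemma: contractible} again, $C_\psi^\bullet(b)$ is contractible modulo $\cF$. Lemma~\ref{lemma: perfect} now shows that it lies in $\mathbf{D}_{\mathrm{perf}}^{[0,2]}(R)$, and by Corollary~\ref{cor: reduction} so does $C_{\varphi,\Gamma}^\bullet(D)$.
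\end{proof}

\appendix

\section{Complements on complexes}

We prove the two formal statements used above. Neither is new; the second is a special case of the theory of finitely dominated complexes~\cite{ranicki}.

\begin{lemma}\label{lemma: contractible}
Let $\cI$ be $\cB$ or $\cF$, and let $f\colon C^\bullet\to\widetilde C^\bullet$ be a null-homotopic morphism of complexes of topological $R$-modules whose components are invertible modulo $\cI$. Then $C^\bullet$ is contractible modulo $\cI$.
\end{lemma}
\begin{proof}
Write $f=dh+hd$, and let $g$ be inverse to $f$ modulo $\cI$ in each degree. Modulo $\cI$ we have $gd\equiv gdfg=gfdg\equiv dg$, and therefore
\[ d(gh)+(gh)d\equiv g(dh+hd)=gf\equiv1 . \]
So the morphism $1-d(gh)-(gh)d$, which is homotopic to the identity, has components in $\cI$.
\end{proof}

\begin{lemma}\label{lemma: perfect}
Let $C^\bullet$ be a complex of abstract $R$-modules in degrees $0$, $1$, and $2$. Suppose that $1=dh+hd+k$, where each component of $k$ factors through a finite free module. Then $C^\bullet$ is homotopy equivalent to a complex of finite projective $R$-modules in the same degrees.
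\end{lemma}
\begin{proof}
The hypothesis is invariant under homotopy equivalence. Factor $k^0$ as $C^0\xrightarrow{\alpha}L\xrightarrow{\beta}C^0$ with $L$ finite free. The identity $1=hd+\beta\alpha$ on $C^0$ shows that $(\alpha,-d)\colon C^0\to L\oplus C^1$ is split injective; let $M$ be its cokernel. Pushing out along $\alpha$ gives a morphism from $C^\bullet$ to the complex $L\to M\to C^2$. Its cone is a degreewise split extension of the split exact complex $C^0\to L\oplus C^1\to M$ by $C^2\xrightarrow{1}C^2$. The cone is therefore contractible, and the morphism is a homotopy equivalence. Thus we may assume that $C^0$ is finite free.

Dually, factor $k^2$ through a map $\beta'\colon L'\to C^2$ with $L'$ finite free. Then $(d,-\beta')\colon C^1\oplus L'\to C^2$ is split surjective. If $M'$ is its kernel, the pullback $C^0\to M'\to L'$ is homotopy equivalent to $C^\bullet$, by the same argument with the arrows reversed. Thus we may assume that both $C^0$ and $C^2$ are finite free.

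Now each term of $1=dh+hd+k$ in degree $1$ factors through a finite free module. Hence $C^1$ is a direct summand of a finite free module.
\end{proof}

\end{document}
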